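\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\bem#1{\textbf{#1}}
\def\<{\langle}
\def\>{\rangle}
\def\CC{{\mathbb C}}
\def\EE{{\mathcal E}}
\def\NN{{\mathbb N}}
\def\OO{{\mathcal O}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\vol{{\rm vol}}
\def\conv{{\rm conv}}
\def\rank{{\rm rank}}
\def\minus{\smallsetminus}
\def\ol#1{{\overline {#1}}}

\begin{document}

\title{Gaps and rank jumps in simplicial hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the columns of an integer matrix $A$ generate $\ZZ^d$ and
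have a $(d-1)$-simplex as their convex hull.  Matusevich and Miller
proved that the parameters at which the rank of the GKZ system
$H_A(\beta)$ exceeds $\vol(A)$ form the Zariski closure of the degrees
of $\bigoplus_{i<d} H^i_\mm(\CC[\NN A])$.  We give a short proof from
the definitions.  Evaluating the system at a single point expresses
its rank as the total number of local generators at~$\beta$ of
$\vol(A)$ explicit polynomial ideals.  The zero sets of these ideals
account both for the rank jumps and for the local cohomology.
\end{abstract}
\maketitle

\section{Introduction}

The $A$-hypergeometric system $H_A(\beta)$ of Gelfand, Graev,
Kapranov, and Zelevinsky \cite{GGZ,GKZ} is a holonomic system of
differential equations attached to a $d \times n$ integer matrix~$A$
and a parameter $\beta \in \CC^d$.  For generic~$\beta$ its rank is
the normalized volume $\vol(A)$ \cite{GKZ,Ado}.  Sturmfels and
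Takayama found the first parameter with larger rank \cite{ST}.  All
such parameters were then determined by Cattani, D'Andrea, and
Dickenstein when $\conv(A)$ is a segment \cite{CDD}, and by Saito when
it is a simplex \cite{Sai}.  Matusevich and Miller showed that in the
simplex case they form the Zariski closure of the degrees of the local
cohomology $\bigoplus_{i<d} H^i_\mm(\CC[\NN A])$ \cite{MM}.

We know of two earlier proofs of that theorem.  The one in \cite{MM}
starts from Saito's criterion for a rank jump.  The criterion in turn
requires the theory of canonical series solutions \cite{SST}, an
enumeration of the logarithm-free series, and a proof that no
logarithms occur \cite{Sai}.  The second proof, by Matusevich, Miller,
and Walther \cite{MMW}, covers all pointed matrices.  It develops
holonomic families and Euler--Koszul homology, and reaches local
cohomology through duality and a spectral sequence.

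This note proves the theorem of \cite{MM}, stated below as
Theorem~\ref{t:main}, without any of those tools and without assuming
any result that compares rank with volume.  We use the \v Cech
complex, Nakayama's lemma, and Newton interpolation.  The argument is
specific to simplices, and does not recover the more general theorem
of \cite{MMW}.

In Section~\ref{s:localcoh} we cover $\NN A$ by $\vol(A)$ disjoint
lattice orthants.  The points of these orthants missing from~$\NN A$,
which we call {\em gaps}, have the same Zariski closure as the degrees
of the local cohomology above.  In Section~\ref{s:rank} we compute the
rank at the point where the variables attached to the vertices
equal~$1$ and the others vanish; there the system becomes a list of
two-term linear relations.  In Section~\ref{s:jumps} we replace
monomials by falling factorials.  Each orthant then contributes to the
rank the number of generators needed near~$\beta$ for the ideal of its
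gaps, and this number exceeds~$1$ exactly on the closure of those
gaps.  This identification is the step that appears to be new; the
sources of the other ingredients are given in
Remarks~\ref{r:gaps}, \ref{r:fiber}, and~\ref{r:distraction}.

\section{Local cohomology for simplicial semigroup rings}\label{s:localcoh}

We fix a $d \times n$ integer matrix $A = (a_{ij})$ whose columns
$a_1,\ldots,a_n$ generate the group~$\ZZ^d$, and we assume that
$\conv(A)$ is a $(d-1)$-simplex, with vertices $a_1,\ldots,a_d$.  (In
\cite{MM} the first row of~$A$ is also required to consist of ones.)
The vertices form a basis of~$\QQ^d$, and the \bem{normalized volume}
is $v = \vol(A) = |\det(a_1,\ldots,a_d)|$.  The \bem{semigroup ring}
is
\[
  R = \CC[\NN A] = \CC[\partial_1,\ldots,\partial_n]/I_A,
  \qquad I_A = \<\partial^u - \partial^w \mid Au = Aw\>.
\]
Writing $t^{Au}$ for the class of~$\partial^u$, it has a basis
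$\{t^\alpha \mid \alpha \in \NN A\}$.  It is graded by $\deg(t^\alpha)
= \alpha$, and has graded maximal ideal $\mm =
\<\partial_1,\ldots,\partial_n\>$.

\begin{defn}
The set $E(A)$ of \bem{exceptional degrees} consists of all $\alpha
\in \ZZ A$ with $H^i_\mm(R)_\alpha \neq 0$ for some $i < d$.  Its
Zariski closure in~$\CC^d$ is written~$\ol E(A)$.
\end{defn}

{}From now on we take the vertices as coordinate vectors.  That is, we
multiply~$A$, all degrees, and all parameters by
$(a_1,\ldots,a_d)^{-1}$.  This changes neither~$R$ nor the
hypergeometric system, and it moves the two sets compared in
Theorem~\ref{t:main} by the same linear automorphism.  Thus $a_i =
e_i$ for $i \leq d$, each column is a nonnegative rational vector with
coordinate sum~$1$, and $\ZZ^d$ now has index~$v$ in~$\ZZ A$.  In
particular,
\begin{equation} \label{e:va}
  v a_j \in \NN^d \minus \{0\} \quad\text{for } j = 1,\ldots,n.
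\end{equation}
The semigroup $\NN A$ meets each of the $v$ cosets $C \in \ZZ
A/\ZZ^d$, because a submonoid of a finite group is a subgroup.

\begin{defn}
The \bem{corner} $g_C \in C$ of a coset~$C$ is the coordinatewise
minimum of $\NN A \cap C$.  The \bem{gaps} in~$C$ are the elements of
$G_C = (g_C + \NN^d) \minus \NN A$.  The set of all gaps is $G =
\bigcup_C G_C$.
\end{defn}

Write $\NN A \cap C = g_C + U_C$, so that $U_C \subseteq \NN^d$.  By
construction,
\begin{gather}
  U_C + \NN^d = U_C, \label{e:up}\\
  \text{for each } i \leq d, \text{ some } u \in U_C \text{ has }
  u_i = 0. \label{e:touch}
\end{gather}

\begin{prop} \label{p:gaps}
The set $\ol E(A)$ equals the Zariski closure $\ol G$ of the gaps.
\end{prop}
\begin{proof}
Let $T = \CC[\partial_1,\ldots,\partial_d] \subseteq R$.  For a graded
$T$-module~$L$ and $\tau \subseteq \{1,\ldots,d\}$, let $L_\tau$ be
obtained by inverting the $\partial_i$ with $i \in \tau$, and let
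$H^j(L)$ be the cohomology of the \v Cech complex with terms
$\bigoplus_{|\tau| = j} L_\tau$.  By~\eqref{e:va}, $\mm$ is the
radical of $\<\partial_1,\ldots,\partial_d\>$, so $H^j_\mm(R) =
H^j(R)$ \cite[Section~3.5]{BH}.

The free $T$-module $F = \bigoplus_C t^{g_C}T \subseteq \CC[\ZZ A]$
contains~$R$, and $N = F/R$ has basis $\{t^\gamma \mid \gamma \in
G\}$.  As $H^i(F) = 0$ for $i < d$, we have $H^i(R) \cong H^{i-1}(N)$
for $i < d$.  If $|\tau| \geq d-1$, then by~\eqref{e:touch} each
generator $t^{g_C}$ of~$N$ is killed by a monomial in the variables
indexed by~$\tau$, so $N_\tau = 0$.  Hence $H^j(N) = 0$ for $j \geq
d-1$, and $E(A)$ is the set of degrees of the entire cohomology
$\bigoplus_j H^j(N)$.  Setting $e_\tau = \sum_{i \in \tau} e_i$, we
have
\begin{equation} \label{e:loc}
  (N_\tau)_\alpha \neq 0 \iff
  \alpha + k e_\tau \in G \text{ for all integers } k \gg 0.
\end{equation}
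The right side forces $\alpha \in \ol G$, so $E(A) \subseteq \ol G$.

Conversely, let $\gamma$ be a gap, and choose $\tau$ maximal with
$(N_\tau)_\gamma \neq 0$; possibly $\tau$ is empty.  Take any $\alpha
\in \gamma + \sum_{i \in \tau} \ZZ e_i$ with $\alpha_i < 0$ for all $i
\in \tau$.  If $\sigma \not\supseteq \tau$, then $(N_\sigma)_\alpha =
0$ by~\eqref{e:loc}, since gaps have nonnegative coordinates.  If
$\sigma \supseteq \tau$, then $(N_\sigma)_\alpha \cong
(N_\sigma)_\gamma$, which is nonzero exactly when $\sigma = \tau$.
The \v Cech complex of~$N$ thus has a single nonzero term in
degree~$\alpha$, whence $\alpha \in E(A)$.  Such $\alpha$ are Zariski
dense in $\gamma + \sum_{i \in \tau} \CC e_i$, so $\gamma \in \ol
E(A)$.
\end{proof}

\begin{remark} \label{r:gaps}
The decomposition of~$R$ by cosets and corners is due to Hoa and
St\"uckrad \cite{HS}; see also \cite{BEN}.  The module~$F$ is the
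known Cohen--Macaulayfication of~$R$ \cite{GSW,Nit}.  Pushing a degree
in the negative direction along a maximal face is an idea from
\cite[Section~4]{MM}.  Related comparisons with local cohomology
appear in \cite{Kat} for holes of semigroups, and in \cite{BM,Mil} for
monomial ideals.
\end{remark}

\section{Computing ranks of \(A\)-hypergeometric systems}\label{s:rank}

Let $D$ be the \bem{Weyl algebra} of differential operators on $\CC[x]
= \CC[x_1,\ldots,x_n]$, with $\partial_j = \partial/\partial x_j$.

\begin{defn}
For $\beta \in \CC^d$, the \bem{$A$-hypergeometric system} is the left
ideal
\[
  H_A(\beta) = D I_A + \sum_{i=1}^d D\,
  \Big(\sum_{j=1}^n a_{ij} x_j \partial_j - \beta_i\Big).
\]
Its \bem{rank} is the dimension over~$\CC(x)$ of $\CC(x)
\otimes_{\CC[x]} D/H_A(\beta)$.
\end{defn}

As for any holonomic system, this number is also the dimension of the
space of holomorphic solutions near a generic point
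\cite[Corollary~1.4.14 and Theorem~1.4.19]{SST}.

\begin{prop} \label{p:fiber}
For every $\beta \in \CC^d$, the rank of $H_A(\beta)$ is the dimension
of the quotient of the vector space~$R$ by the span of the elements
\begin{equation} \label{e:two}
  t^{\alpha + e_i} + (\alpha_i - \beta_i)\, t^\alpha
  \qquad (\alpha \in \NN A,\ 1 \leq i \leq d).
\end{equation}
\end{prop}
\begin{proof}
The $\CC[x]$-module $D/DI_A$ is free on the~$t^\alpha$.  Multiplying
the remaining generators of $H_A(\beta)$ on the left by~$\partial^u$,
and using $\partial^u x_j\partial_j = (x_j\partial_j +
u_j)\partial^u$, we find that $D/H_A(\beta)$ is the quotient of this
free module by the $\CC[x]$-span of
\begin{equation} \label{e:rel}
  \sum_{j=1}^n a_{ij} x_j\, t^{\alpha + a_j}
  + (\alpha_i - \beta_i)\, t^\alpha
  \qquad (\alpha \in \NN A,\ 1 \leq i \leq d).
\end{equation}
Let $(\OO,\pp)$ be the local ring of~$\CC[x]$ at the point
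\[
  x_1 = \cdots = x_d = 1, \qquad x_{d+1} = \cdots = x_n = 0,
\]
and set $M = \OO \otimes_{\CC[x]} D/H_A(\beta)$.  Modulo~$\pp$ we have
$a_{ij}x_j \equiv \delta_{ij}$, so \eqref{e:rel} reduces
to~\eqref{e:two}.  The quotient in the statement is therefore $M/\pp
M$, and it suffices to show that $M$ is a free $\OO$-module of finite
rank.

Let $M_k \subseteq M$ be the $\OO$-span of the finitely many
$t^\alpha$ such that $\alpha$ is a sum of at most~$k$ columns.  If
$\alpha$ is a sum of $k \geq nv$ columns, then one of them occurs at
least $v$ times, so $\alpha - e_i \in \NN A$ for some~$i$
by~\eqref{e:va}.  Relation~\eqref{e:rel} for $\alpha - e_i$ and~$i$
gives $t^\alpha \in M_{k-1} + \pp M_k$.  By Nakayama's lemma, $M_k =
M_{k-1}$ for all $k \geq nv$.  Thus $M$ is finitely generated.

Freeness follows because the $\partial_j$ act on~$M$ by the Leibniz
rule.  Indeed, let $m_1,\ldots,m_r$ be minimal generators, and suppose
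that they satisfy a nontrivial relation $\sum_l f_l m_l = 0$.  Choose
it so that the least order of vanishing~$\nu$ of a coefficient is as
small as possible.  Minimality of the generators gives $\nu \geq 1$,
so some derivative $\partial f_l/\partial x_j$ has order $\nu - 1$.
Applying this $\partial_j$ yields
\[
  \sum_l \frac{\partial f_l}{\partial x_j}\, m_l
  + \sum_l f_l\, \partial_j m_l = 0.
\]
The second sum is a combination of $m_1,\ldots,m_r$ with coefficients
in~$\pp^\nu$.  We obtain a relation with a coefficient of order
$\nu-1$, a contradiction.
\end{proof}

\begin{remark} \label{r:fiber}
Presentations like~\eqref{e:rel} are standard \cite{Ado,MMW}.  So is
counting solutions through the fiber at a nonsingular point; see
\cite[Remark~2.8]{MMW} and \cite{BoH}.  The last paragraph of the
proof is the usual argument that a coherent sheaf with a connection is
locally free \cite[Theorem~1.4.10]{HTT}.
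\end{remark}

\section{Rank jumps and ideals of gaps}\label{s:jumps}

\begin{defn}
The \bem{exceptional set} of~$A$ is
\[
  \EE(A) = \{\beta \in \CC^d \mid \rank(H_A(\beta)) > \vol(A)\}.
\]
\end{defn}

\begin{thm}[Matusevich--Miller] \label{t:main}
If\/ $\conv(A)$ is a $(d-1)$-simplex, then $\EE(A) = \ol E(A)$.
\end{thm}

The proof uses two lemmas about a single coset~$C$.  Let $J_C$ be the
ideal of all polynomials in $S = \CC[s_1,\ldots,s_d]$ that vanish
on~$G_C$; thus $J_C = S$ if $C$ has no gaps.  With $g = g_C$, define
the \bem{Newton polynomials}
\[
  p_{C,u} = \prod_{i=1}^d \prod_{k=0}^{u_i - 1} (s_i - g_i - k)
  \qquad (u \in \NN^d).
\]

\begin{lemma} \label{l:basis}
The polynomials $p_{C,u}$ with $u \in U_C$ form a vector space basis
of~$J_C$.
\end{lemma}
\begin{proof}
Since $p_{C,u}$ is $s^u$ plus terms of lower degree, the Newton
polynomials form a basis of~$S$.  For $w \in \NN^d$, the value
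$p_{C,u}(g+w)$ is nonzero exactly when $u \leq w$ coordinatewise.  The
gaps are the points $g + w$ with $w \in \NN^d \minus U_C$, so
\eqref{e:up} gives $p_{C,u} \in J_C$ for $u \in U_C$.  No nonzero
combination $\sum_{w \notin U_C} c_w p_{C,w}$ of the other basis
elements lies in~$J_C$: if $w$ is minimal with $c_w \neq 0$, then the
combination is nonzero at the gap $g + w$.
\end{proof}

For $\beta \in \CC^d$, write $\nn_\beta = \<s_1 - \beta_1, \ldots, s_d
- \beta_d\>$, and let $S_\beta$ be the localization of~$S$
at~$\nn_\beta$.

\begin{lemma} \label{l:gens}
The dimension of $J_C/\nn_\beta J_C$ equals~$1$ if $\beta \notin
\ol{G_C}$, and is at least~$2$ if $\beta \in \ol{G_C}$.
\end{lemma}
\begin{proof}
By Nakayama's lemma, this dimension is the minimal number of
generators of the nonzero ideal $J_C S_\beta$.  If $\beta \notin
\ol{G_C}$, then this is the unit ideal.  If $\beta \in \ol{G_C}$, then
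it is proper.  Were it principal, the $p_{C,u}$ with $u \in U_C$ would
have a common prime factor in the unique factorization
domain~$S_\beta$.  But every prime factor of $p_{C,u}$ in~$S_\beta$
is, up to a unit, some $s_i - \beta_i$ with $u_i > 0$.  Hence
\eqref{e:touch} rules out a common factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:basis}, the assignment $t^{g_C + u} \mapsto p_{C,u}$
is an isomorphism of vector spaces $R \to \bigoplus_C J_C$.  For
$\alpha = g_C + u$ we have $p_{C,u+e_i} = (s_i - \alpha_i)\,p_{C,u}$,
so
\[
  t^{\alpha + e_i} + (\alpha_i - \beta_i)\, t^\alpha
  \ \longmapsto\ (s_i - \beta_i)\, p_{C,u}.
\]
The span of the elements~\eqref{e:two} therefore maps onto
$\bigoplus_C \nn_\beta J_C$, and Proposition~\ref{p:fiber} becomes
\begin{equation} \label{e:formula}
  \rank(H_A(\beta)) = \sum_{C} \dim_\CC J_C/\nn_\beta J_C.
\end{equation}
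The sum has $\vol(A)$ terms.  By Lemma~\ref{l:gens}, it exceeds
$\vol(A)$ exactly when $\beta$ lies in $\bigcup_C \ol{G_C} = \ol G$.
This set is $\ol E(A)$ by Proposition~\ref{p:gaps}.
\end{proof}

\begin{example}
The matrix of \cite{ST} has columns $(1,0)$, $(1,4)$, $(1,1)$,
$(1,3)$.  In vertex coordinates they are $e_1$, $e_2$,
$(\frac34,\frac14)$, $(\frac14,\frac34)$.  Three of the four cosets
have no gaps.  The only gap in the fourth is its corner $g =
(\frac12,\frac12)$, so its ideal is~$\nn_g$.  By~\eqref{e:formula},
the rank is $1+1+1+2 = 5$ at $\beta = g$, which is $(1,2)$ in the
original coordinates, and it is~$4$ at every other parameter.
\end{example}

\begin{remark} \label{r:distraction}
Up to translation by~$g_C$, the ideal $J_C$ is the {\em distraction}
of the monomial ideal with exponent set~$U_C$, and Lemma~\ref{l:basis}
is a classical property of distractions; see \cite{Har} and
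\cite[Section~3.2]{SST}.  In \cite{SST,Sai} distractions are taken of
initial ideals of~$I_A$, in $n$ variables, to locate the possible
exponents of series solutions.  Here they live on the parameter space,
and their fibers give the rank itself.  Other exact rank formulas are
due to Saito for simplices \cite[Theorem~6.3]{Sai} and to Berkesch in
general \cite{Ber}.  Sorting contributions to the rank by the finite
group of cosets also goes back to Saito, who applies it to exponents
in the proof of his criterion.
\end{remark}

\end{document}
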